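\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{\bf The Gamma-Limit Constant of Weak-Type Nonlocal Functionals on the Line\footnotetext{2020 {\it Mathematics Subject Classification}. Primary 49J45; Secondary 46E35, 26D10.
\endgraf {\it Key words and phrases.} Gamma-convergence, nonlocal functional, cell problem, sharp constant.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $p\in(1,\infty)$ and $\gamma\in(-\infty,-p)$. The weak-type functionals of Brezis, Seeger, Van Schaftingen, and Yung are known to $\Gamma$-converge to a multiple of the Sobolev energy, with a constant defined implicitly by a cell problem. We solve this problem in dimension one on an open set of exponents. The constant equals
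\[
\frac{2(1-2^{\gamma+1})}{\gamma(\gamma+1)}
\]
for all $\gamma\in[-2p,-p)$ when $p$ is large, and for all $\gamma<-p$ close to $-p$ when $p>1$ is arbitrary. It is strictly smaller than the pointwise constant $2/|\gamma|$, and it is attained by a periodic sawtooth that decreases between its jumps.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $p\in[1,\infty)$, $\gamma\in\R\setminus\{0\}$, and $\lambda\in(0,\infty)$. For an open set $\Omega\subset\R^N$ and a measurable $u:\Omega\to\R$, put
\[
F_{\lambda,p,\gamma}(u;\Omega):=\lambda^p\iint_{\{(x,y)\in\Omega^2:\ |u(x)-u(y)|>\lambda|x-y|^{1+\gamma/p}\}}|x-y|^{\gamma-N}\,dy\,dx .
\]
This family was introduced by Brezis et al.\ \cite{BSVY}, following the case $\gamma=N$ in \cite{BVY}. Let $\lambda\to\infty$ if $\gamma>0$ and $\lambda\to0^+$ if $\gamma<0$. For smooth compactly supported $u$, the values $F_{\lambda,p,\gamma}(u;\R^N)$ then tend to $|\gamma|^{-1}K_{N,p}\int|\nabla u|^p$, where $K_{N,p}:=\int_{\mathbb S^{N-1}}|\omega_N|^p\,d\mathcal H^{N-1}$.

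The $\Gamma$-limit was asked for in \cite[Open Problem 9.3]{B} and \cite[Section 7C]{BSVY}. Lin et al.\ \cite[Theorems 1.3 and 1.5]{L} proved that it exists. For $p>1$ and $\gamma\notin(-1,0]$, it is $C^{\rm cell}_{N,p,\gamma}\int|\nabla u|^p$, both on bounded Lipschitz domains and on $\R^N$, where
\[
C^{\rm cell}_{N,p,\gamma}:=\inf\Big\{\varliminf_{j\to\infty}F_{\lambda_j,p,\gamma}(u_j;Q_0):\ u_j\to x_N\text{ in }L^p(Q_0)\Big\},\qquad Q_0:=\big(-\tfrac12,\tfrac12\big)^N,
\]
and the $\lambda_j$ tend to $\infty$ or $0$ as above. This formula does not reveal the value of the constant. Nor does it tell whether the $\Gamma$-limit lies below the pointwise limit, a question raised for $\gamma>0$ by Gobbino and Picenni \cite[Remark 1.3]{GP}.

The answer is known for $\gamma=-p$, where the threshold does not depend on $|x-y|$. In that case Nguyen \cite{N} proved that there is a gap, and Antonucci et al.\ \cite{AGMP} computed the constant by showing that monotone staircases are optimal. For other exponents, positive lower bounds were obtained in \cite{GP,P,L,D}. In particular, for $\gamma<-p$, Picenni's bound \cite[Theorem 1.1]{P} and the pointwise limit give
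\begin{equation}\label{known}
K_{N,p}\,2^{\gamma}\log2\le C^{\rm cell}_{N,p,\gamma}\le K_{N,p}/|\gamma| .
\end{equation}
We know of no published value of the constant for $\gamma\notin(-1,0]\cup\{-p\}$. Our main result gives it on an unbounded open set of exponents.

\begin{theorem}\label{main}
For every $p\in(1,\infty)$ there exists $a_p\in(0,1]$ such that, for every $\gamma\in[-(1+a_p)p,-p)$,
\begin{equation}\label{formula}
C^{\rm cell}_{1,p,\gamma}=\frac{2(1-2^{\gamma+1})}{\gamma(\gamma+1)}.
\end{equation}
There is an absolute constant $p_0$ such that one can take $a_p=1$ for all $p\ge p_0$. A recovery sequence for the identity is obtained by rescaling the sawtooth
\begin{equation}\label{saw}
U(x):=(1+a)\lfloor x\rfloor-ax,\qquad a:=|\gamma|/p-1 .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Let $p$ and $\gamma$ be as in Theorem \ref{main}.
\begin{enumerate}
\item[\rm(i)] In dimension one, the $\Gamma$-limit is $(1-2^{\gamma+1})/(|\gamma|-1)<\log 2$ times the pointwise limit.
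\item[\rm(ii)] For every $N\in\mathbb N$, $C^{\rm cell}_{N,p,\gamma}\ge K_{N,p}(1-2^{\gamma+1})/[\gamma(\gamma+1)]$.
\end{enumerate}
\end{corollary}

\begin{remark}
(i) At $\gamma=-p$, \eqref{formula} is the value found in \cite{AGMP}. For $\gamma<-p$, however, the staircase $\lfloor x\rfloor$ used there has the same energy per unit length as the function $x$. The gain in \eqref{saw} comes from the negative slope of the teeth. For large $p$, the constant is of order $\gamma^{-2}$, so neither side of \eqref{known} has the correct order.

(ii) Theorem \ref{main} does not solve the cell problem in full. It gives no exact value for $N\ge2$, for $p=1$, or for $\gamma>0$, and so it does not determine the constant in the case $\gamma=N$ of \cite{B}. The numbers $a_p$ and $p_0$ come from compactness arguments. The upper bound in \eqref{formula} holds for all $p>1$ and $\gamma\in[-2p,-p)$, and we conjecture equality there.
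\end{remark}

The difficulty is the lower bound. The method of \cite{AGMP} rounds $u$ to the integers and then rearranges it monotonically. For $\gamma<-p$, large increments over short distances cost nothing, so rounding can increase the energy. We first prove an almost sharp inequality whose remainder measures the distance from $u$ to a sawtooth. Where $u$ is far from every sawtooth, this remainder pays for the loss. Where $u$ is close to one, we round along its own teeth and obtain an inequality with no loss at all.

Such a splitting is in the spirit of the Peierls argument for ground states. For large $p$, both inequalities concern increments over blocks of about $|\gamma|$ teeth. For $\gamma$ near $-p$, both rest on the rearrangement inequality of \cite{GR,AGMP}.

Section \ref{s2} contains the upper bound and the common tools. Section \ref{s3} treats large $p$. Section \ref{s4} treats $\gamma$ near $-p$ and concludes the proofs.

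We write $\Delta_rf(x):=f(x+r)-f(x)$ and $t_+:=\max\{t,0\}$. The integer nearest to $t$ is $\langle t\rangle$, and $|\cdot|$ denotes Lebesgue measure. The positive constants $C$ and $c$ may change from line to line; their dependence is specified in each section.

\section{Preliminary}\label{s2}

From now on, $p>1$, $a\in(0,1]$, $g:=(1+a)p$, and $\gamma=-g$. Put
\[
k(r):=r^{-g-1},\qquad\psi(r):=r^{-a},\qquad\Lambda:=\frac{1-2^{1-g}}{g(g-1)},\qquad
\Psi_h(m):=\int_m^\infty\min\{r-m,m\}\,h(r)\,dr .
\]
Then $\Psi_k(m)=\Lambda m^{1-g}$, and the right-hand side of \eqref{formula} is $2\Lambda$.

For $L\ge1$, let $\mathcal A_L$ be the set of measurable $u:\R\to[0,L]$ with $u=0$ on $(-\infty,0]$ and $u=L$ on $[L,\infty)$. Following \cite{GP}, we call a pair $(x,y)$ \emph{visible} if $|u(x)-u(y)|>\psi(|x-y|)$. Let $V(r)$ be the measure of the set of $x$ for which $(x,x+r)$ is visible, and let $S(r)$ be the integral of $|\Delta_ru|$ over this set. Define
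\[
E=E(u):=\int_0^\infty kV\,dr=\tfrac12F_{1,p,\gamma}(u;\R),\qquad E_0:=\int_0^1kV\,dr .
\]
We also use the tilted function $v$ and the function $\eta$ given by
\[
v(x):=\frac{u(x)+ax}{1+a},\qquad 1+\eta(r):=\frac{r^{-a}+ar}{1+a}.
\]
For $u=U$ we have $v=\lfloor x\rfloor$. In general,
\begin{equation}\label{inv}
\Delta_rv(x)\le1+\eta(r)\quad\text{whenever $(x,x+r)$ is not visible.}
\end{equation}
The convexity of $\psi$ and the inequality $r^{-a}\le a/r+1-a$ give
\begin{equation}\label{eta}
0\le\eta(r)\le\frac a{1+a}\,\frac{(r-1)^2}{r}\le\frac{(r-1)^2}{2r}.
\end{equation}

\begin{lemma}\label{red}
We have $C^{\rm cell}_{1,p,\gamma}\le2\Lambda$. Equality holds if there is a constant $C$ such that
\begin{equation}\label{goal}
E(u)\ge\Lambda L-C\qquad\text{for all $L\ge1$ and $u\in\mathcal A_L$.}
\end{equation}
\end{lemma}

\begin{proof}
For $L:=\lambda^{p/\gamma}$, a change of variables gives
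\begin{equation}\label{scale}
F_{\lambda,p,\gamma}\big(L^{-1}f(L\,\cdot);Q_0\big)=L^{-1}F_{1,p,\gamma}(f;LQ_0).
\end{equation}
Let $i:=\lfloor x+r\rfloor-\lfloor x\rfloor$, so that $\Delta_rU(x)=(1+a)i-ar$. If $i=0$, then $|\Delta_rU|\le1\le\psi(r)$. If $i=1$, then $r<2$ and $0\le1+a-ar\le\psi(r)$. So only pairs with $i\ge2$ are visible. At distance $r$ they have density $\min\{(r-1)_+,1\}$, whose integral against $k$ is $\Psi_k(1)=\Lambda$. Since $U(x)-x$ is bounded, \eqref{scale} proves the upper bound.

By \cite[Proposition 5.2]{L}, there are $\lambda_j\to0$ and functions $f_j$ with $F_{\lambda_j,p,\gamma}(f_j;Q_0)\to C^{\rm cell}_{1,p,\gamma}$ and $f_j(x)=x$ within distance $\rho_j$ of $\partial Q_0$, where $\rho_j\lambda_j^{p/\gamma}\to\infty$. Rescale by \eqref{scale} and translate. For large $j$ we obtain a function on $(0,L)$ that equals $x$ on $(0,1)\cup(L-1,L)$. Truncate it to $[0,L]$ and extend it by constants to an element $u$ of $\mathcal A_L$. Truncation creates no visible pair. A pair with an endpoint outside $(0,L)$ can be visible only at a distance $r>1$. Therefore
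\[
2E(u)\le L\,F_{\lambda_j,p,\gamma}(f_j;Q_0)+4\int_1^\infty rk(r)\,dr .
\]
Dividing by $L$ and using \eqref{goal} proves the lower bound.
\end{proof}

\begin{lemma}\label{rear}
Let $h\ge0$ be bounded and nonincreasing on $(0,\infty)$, with $\int rh\,dr<\infty$. Let $w:\R\to\{0,\dots,J+1\}$ be measurable, equal to $0$ near $-\infty$ and to $J+1$ near $\infty$. With $m_j:=|\{w=j\}|$,
\[
\iint_{\{x<y,\ |w(y)-w(x)|\ge2\}}h(y-x)\,dx\,dy\ge\sum_{j=1}^J\Psi_h(m_j).
\]
\end{lemma}

\begin{proof}
On a bounded interval, and for a nonincreasing kernel, the integral on the left does not increase when $w$ is replaced by its nondecreasing rearrangement. This is \cite[Theorem 2.4]{AGMP}, which goes back to \cite{GR}. Exhausting $\R$, we may assume that $w$ is nondecreasing. The integral then equals $\sum_{j=1}^J[\Phi(m_j)-\Phi(m_j+m_{j+1})]$, where $\Phi(m):=\int_m^\infty(r-m)h\,dr$ and $m_{J+1}=\infty$. The claim follows because $\Phi$ is convex and nonnegative, and $\Psi_h(m)=\Phi(m)-\Phi(2m)$.
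\end{proof}

The next lemma is a variant of the dyadic estimates in \cite{GP,P,L,D}.

\begin{lemma}\label{dyad}
Let $u\in\mathcal A_L$.
\begin{enumerate}
\item[\rm(i)] If $g\ge2$, then $\int_{1/2}^1kS\,dr\le8E_0$.
\item[\rm(ii)] If $R\le\frac12$, then $\int_R^{2R}S\,\frac{dr}r\le8R(2R)^{p-1}\int_0^{2R}kV\,dr$.
\end{enumerate}
\end{lemma}

\begin{proof}
Bisect a visible interval, and continue to bisect each visible piece. The process stops because $u$ is bounded and $\psi(0^+)=\infty$. Each final piece is a half of a visible interval $I$, and its increment is at most $2\psi(|I|)$. Hence
\[
S(r)\le4\sum_{i\ge0}2^i\psi(2^{-i}r)V(2^{-i}r).
\]
In (i), the $i$th term contributes at most $8\cdot2^{i(2-g)}\int_{2^{-i-1}}^{2^{-i}}kV\,dr$. In (ii), the sum contributes at most $8R\int_0^{2R}r^{-2-a}V\,dr$, and $g-1-a\ge p-1$.
\end{proof}

We shall bound the rise of a function along a chain of teeth by means of medians.

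\begin{lemma}\label{med}
Let $n,J\in\mathbb N$ and $\varepsilon,\delta>0$, and let $f$ be measurable. For $0\le j<J+n$, let $B_j:=(x_j-\frac1{10},x_j+\frac1{10})$ and let $M_j$ be a median of $f$ on $B_j$. For $0\le j<J$, assume that $M_{j+n}-M_j\le n+\delta$, and put $d_j:=x_{j+n}-x_j-n$ and
\[
q_j:=\big|\{(x,y)\in B_j\times B_{j+n}:\ f(y)-f(x)>n+\varepsilon(y-x-n)^2\}\big| .
\]
Then, with an absolute constant $C$,
\[
\sum_{i=0}^{n-1}(M_{J+i}-M_i)\le nJ+C\varepsilon\Big(n+\sum_jd_j^2\Big)+C(\varepsilon+\delta)\sum_jq_j .
\]
\end{lemma}

\begin{proof}
Let $e_j:=\min\{\frac1{10},2(q_j+q_{j-n})^{1/2}+\frac1J\}$ for $n\le j<J$, and $e_j:=\frac1{10}$ otherwise. Let $M'_j$ be a median of $f$ on $(x_j-e_j,x_j+e_j)$, with $M_j'=M_j$ if $e_j=\frac1{10}$.

If $q_j\ge\frac1{100}$, then $e_j=e_{j+n}=\frac1{10}$, so $M'_{j+n}-M'_j\le n+100\delta q_j$. Otherwise $e_je_{j+n}>q_j$. The pairs $(x,y)$ in the two smaller intervals with $f(x)\le M'_j$ and $f(y)\ge M'_{j+n}$ have measure at least $e_je_{j+n}$. One of them is therefore not counted in $q_j$, and
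\[
M'_{j+n}-M'_j\le n+3\varepsilon(d_j^2+e_j^2+e_{j+n}^2).
\]
Now sum over $j$ and use $\sum e_j^2\le Cn+C\sum q_j$.
\end{proof}

\section{The Lower Bound for Large $p$}\label{s3}

This section proves the following estimate.

\begin{theorem}\label{large}
There is an absolute constant $g_0$ such that \eqref{goal} holds whenever $g\ge g_0$ and $a\in(0,1]$.
\end{theorem}

Here $C$, $c$, and the constants in $O(\cdot)$ are absolute, $g$ is large, and $u\in\mathcal A_L$ satisfies $E<\infty$.

\subsection{Increments over Blocks}

Let $n$ be the power of $2$ with $g/80<n\le g/40$. For $s\in(-\frac1{4n},\frac12]$, let $m=m(s)$ equal $n$ if $s\le\frac1{2n}$. For larger $s$, let $m$ be the power of $2$ with $ms\in(\frac14,\frac12]$. Write $\sigma:=ms$ and $\ell:=m+\sigma$, and define
\[
G(x,s):=\one_{\{\Delta_\ell v(x)>m+m\eta(1+s)\}} .
\]
By \eqref{eta}, $m\eta(1+s)\le\min\{\frac18,\frac{\sigma^2}m\}$. If $G(x,s)=1$, then by \eqref{inv} one of the $m$ steps of length $1+s$ from $x$ to $x+\ell$ is visible. Thus $\int G(x,s)\,dx\le mV(1+s)$.

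Put $h:=\min\{k,k(\frac32)\}$. Let $d\mu:=[k(1+s)-k(\frac32)]\,ds/m$ for $s>0$, and $d\mu:=ds/(4m)$ for $s<0$. For an interval $I$, set
\[
\mathcal B(I):=\int_I\int G\,d\mu\,dx,\qquad\mathcal H(I):=\iint_{\{x<y\text{ in }I,\ (x,y)\text{ visible}\}}h(y-x)\,dx\,dy .
\]
Then
\begin{equation}\label{split}
E\ge\mathcal B(\R)+\mathcal H(\R)+\tfrac12E_0 .
\end{equation}

For each value of $m$ we have $d\mu\le m^{-2}e^{5-5n/m}\,d\sigma$, while $d\mu\ge cn^{-2}\,d\sigma$ when $m=n$. Consequently,
\begin{equation}\label{mu}
\int d\mu\le Cn^{-2},\qquad\int\frac{d\mu}m\le Cn^{-3},\qquad\mu\{s:x+\ell\in Y\}\le C\delta n^{-2},
\end{equation}
where $Y$ is any set of measure at most $\delta$ in each unit interval. Define
\[
\alpha_1:=\int_{s>0}\ell\,d\mu,\quad\Lambda_1:=\int_{s>0}\sigma\,d\mu,\quad\Lambda_2:=\Psi_h(1),\quad\alpha_2:=\Psi_h(1)-\Psi_h'(1),\quad\alpha:=\alpha_1+\alpha_2 .
\]
Then $\Lambda_1+\Lambda_2=\Lambda$, $c/n\le\alpha_1\le C/n$, and $0\le\Lambda_2,\alpha_2\le Ck(\frac32)$. On $[0.9,1.1]$ we have $\Psi_h''(t)=h(t)-4h(2t)>0$, and hence
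\begin{equation}\label{tan}
\Psi_h(t)\ge\alpha_2(1-t)+\Lambda_2t .
\end{equation}

Finally, let $\chi(t):=\operatorname{dist}(t,\{0,1\})$ and $\xi(x,r):=(\Delta_rv(x)-1-\eta(r))_+$, and put
\begin{gather*}
\zeta(x):=\int_{1/2}^1k(r)\xi(x,r)\,dr,\qquad
D(x):=\zeta(x)+\frac1{n^2}\int_0^{1/2}\chi\big(\Delta_{n+\sigma}v(x)-n\big)\,d\sigma,\\
\varphi(x):=\frac1{\alpha_1}\int_{s>0}\int_x^{x+\ell}(v(y)-y)\,dy\,d\mu .
\end{gather*}
Lemma \ref{dyad}(i) gives $\int\zeta\le8E_0$. The following lemma is the almost sharp inequality.

\begin{lemma}\label{wild}
There is a measure $Z\ge0$ with $Z(\R)\le E_0/5$ such that, for every interval $I=(z,z')$,
\[
\mathcal B(I)+Z(I)\ge\alpha[\varphi(z')-\varphi(z)]+\Lambda|I|+c\int_ID\,dx-C|I|n^{-3}.
\]
\end{lemma}

\begin{proof}
Let $s>0$ and $t:=\Delta_\ell v(x)-m$. Divide $[x,x+\ell]$ into $m+1$ steps of length $r:=\ell/(m+1)$. Then $1-r\in[\frac1{2m+2},\frac1{m+1})$, and \eqref{eta} gives
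\[
t\le1+\frac1m+\Xi,\qquad\text{where }\ \Xi:=\sum_{i=0}^m\xi(x+ir,r).
\]
If $G=0$, then $t+\chi(t)\le2t_+\le1/m$. In all cases $t+\chi(t)\le1+2(t-1)_+$. Therefore
\[
G\ge t+\chi(t)-2/m-2\Xi .
\]
Moreover, $\int_I\int_{s>0}t\,d\mu\,dx=\alpha_1[\varphi(z')-\varphi(z)]+\Lambda_1|I|$. Integrate the inequality for $G$ and multiply by $\alpha/\alpha_1\in[1,1+\frac1n]$. By \eqref{mu} and $\mathcal B(I)\le C|I|n^{-2}$, we obtain the assertion with
\[
Z(I):=4\int_I\int_{s>0}\Xi\,d\mu\,dx+\frac1{80}\int_I\zeta\,dx .
\]
For fixed $m$ we have $ds\le2\,dr$, and each $r$ arises from at most two values of $m$. Also $k(r)\ge k(1-\frac1{4n})\ge e^{10}$. Hence $Z(\R)\le(32e^{-10}+\frac1{80})\int\zeta\le E_0/5$.
\end{proof}

\subsection{Regular Points}\label{s32}

A point $z$ is called \emph{$(\delta,K)$-regular with value $t$} if
\[
\int_{-1/2}^{1/2}|v(z+j+y)-t-j|\,dy\le\delta\qquad\text{for all integers $j$ with }|j|\le Kn .
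\]

\begin{lemma}\label{stab}
For $\delta>0$ and $K\in\mathbb N$ there is $\kappa>0$ such that the following holds for all sufficiently large $g$, uniformly in $a$ and $u$. If $\int_{|x-x_0|<(K+5)n}D\,dx\le\kappa/n$, then $[x_0-\frac12,x_0+\frac12]$ contains a $(\delta,K)$-regular point.
\end{lemma}

\begin{proof}
Suppose not. After translating $x_0$ to $0$, we have a sequence of counterexamples with $n\to\infty$ and $n\int D\to0$, the integral being over $|x|<(K+5)n$. Put $f_j(y):=v(j+y)-j$.

Let $|i|,|j|\le(K+4)n$ with $j-i\ge n/2$, and let $-3<y'<y<3$. Join $i+y$ to $j+y'$ by $j-i$ equal steps, whose length is $r=1-(y-y')/(j-i)$. By \eqref{eta} and the change of variables from $y'$ to $r$,
\begin{equation}\label{one}
\iint_{-3<y'<y<3}\big(f_j(y')-f_i(y)\big)_+\,dy'\,dy\le\frac Cn+C(j-i)\int\zeta\,dx\longrightarrow0 .
\end{equation}
By averaging, we can choose an integer $i_0\in[0,n)$ such that the functions $H_l:=f_{i_0+ln}$, $|l|\le K+3$, satisfy
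\begin{equation}\label{two}
\int_{-3}^3\int_0^{1/2}\chi\big(H_{l+1}(y+\sigma)-H_l(y)\big)\,d\sigma\,dy\longrightarrow0\qquad(l\le K+2).
\end{equation}

Since $|t|\le1+\chi(t)$, we can subtract a constant from $v$ so that, on $(-2,2)$, each $H_l$ is the sum of a uniformly bounded function and a function tending to $0$ in $L^1$. Pass to weak $L^1$ limits $H_l^\infty$. By convexity, \eqref{one} gives $H^\infty_{l+1}(y')\le H^\infty_l(y)$ for almost all $y'<y$. Since $\chi(t)\ge(-t)_+$, \eqref{two} gives the reverse inequality for almost all $y<y'<y+\frac12$. Hence all the $H^\infty_l$ equal one nondecreasing function $f$.

Let $|j|\le(K+1)n$. By \eqref{one}, up to an error tending to $0$ in $L^1$, the value $f_j(y)$ lies between the mean of $H_{K+3}$ over $(y-\epsilon,y)$ and the mean of $H_{-K-3}$ over $(y,y+\epsilon)$. For fixed $\epsilon$, these means converge to the corresponding means of $f$. Letting $\epsilon\to0$, we see that $f_j\to f$ in $L^1_{\rm loc}(-2,2)$, uniformly in $j$.

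The identity $f_j(y+1)=f_{j+1}(y)+1$ now gives $f(y+1)=f(y)+1$. By \eqref{two}, $f(y+\sigma)-f(y)\in\{0,1\}$ for almost all $y$ and $\sigma\in(0,\frac12)$. So $f(y)=t+\langle y-z\rangle$ for some $t$ and some $|z|\le\frac12$. The point $z$ is eventually $(\delta,K)$-regular, a contradiction.
\end{proof}

We shall fix a small absolute $\delta_0$, then $\delta_1\le\delta_0$, and then take $g$ so large that $1/n\le\delta_1$ and $n^2k(\frac32)\le\delta_1$. Call a point \emph{good} if it is $(\delta_0,3)$-regular, and \emph{very good} if it is $(\delta_1,15)$-regular.

Suppose that $z$ and $z'$ are good, with values $t$ and $t'$, and that $|z-z'|\le3n-2$. The staircases $t+\langle\cdot-z\rangle$ and $t'+\langle\cdot-z'\rangle$ then differ by at most $3\delta_0$ in $L^1$ of a unit interval. Hence $z'-z$ and $t'-t$ lie within $C\delta_0$ of the same integer.

Select a maximal $\frac12$-separated subset of $[-2n,L+1]$ consisting of the two endpoints and of very good points. Consecutive selected points bound a \emph{gap}. A gap is \emph{tame} if both its ends are very good and every closed unit interval centered in it contains a good point. All other gaps are \emph{wild}, and the first and last gaps are declared wild. A \emph{run} is a maximal union of consecutive tame gaps.

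Starting from the left end of a tame gap, choose a good point in $[z_j+\frac12,z_j+\frac32]$ as the successor of $z_j$, until the right end is within $\frac32$. In this way each run $I$ carries a chain of good points $z_0<\dots<z_J$, with values $t_j$, whose ends are the very good ends of $I$. Extend it by $z_{J+i}:=z_J+i$ and $t_{J+i}:=t_J+i$ for $i\le2n$. By the preceding paragraph,
\begin{equation}\label{chain}
z_{j+i}-z_j=i+O(\delta_0),\qquad t_{j+i}-t_j=i+O(\delta_0)\qquad(0\le i\le2n).
\end{equation}

\subsection{The Sharp Estimate on a Run}

Let $\mathcal C$ be the set of $x$ for which the points $y$ with $|x-y|<0.95$ and $(x,y)$ visible have measure at least $\frac1{50}$. Then
\begin{equation}\label{costly}
|\mathcal C|\le100E_0/k(0.95).
\end{equation}

\begin{lemma}\label{run}
Let $\delta_0$ be sufficiently small. For a run $I=(z_0,z_J)$, put $\nu:=|\mathcal C\cap(z_0,z_J+n+2)|$. Then
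\[
\mathcal B(I)+\mathcal H(I)\ge\alpha[\varphi(z_J)-\varphi(z_0)]+\Lambda|I|-C\delta_1/n-C\nu .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: rounding.} On $[z_j,z_{j+1})$, let $w:=j$ where $v\le(t_j+t_{j+1})/2$, and $w:=j+1$ elsewhere. Put
\[
X_j:=z_j+|\{x\in[z_j,z_{j+1}):w(x)=j\}|=z_j+\tfrac12+O(\delta_0).
\]

Let $x\in[z_j,z_{j+1})\setminus\mathcal C$ and $T:=t_j+\langle\cdot-z_j\rangle$. On each side of $x$, at a distance in $(0.9,0.95)$, there is a point $y$ such that $|v(y)-T(y)|\le0.01$ and $(x,y)$ is not visible. By \eqref{inv} and \eqref{eta},
\[
T(x-0.1)-0.02\le v(x)\le T(x+0.1)+0.02 .
\]
It follows that every $x\notin\mathcal C$ satisfies
\begin{equation}\label{loc}
|x-z_{w(x)}|\le0.61,\qquad|v(x)-t_{w(x)}|\le0.51 .
\end{equation}
Let $\mathcal O$ be the set of $x\notin\mathcal C$ with $|v(x)-t_{w(x)}|>0.05$. A point of $\mathcal O\cap[z_j,z_{j+1})$ lies in $z_j+[0.4,0.6]$, and its value lies in $(t_j+0.05,t_{j+1}-0.05)$. Each unit interval meets $\mathcal O$ in measure at most $C\delta_0$.

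\emph{Step 2: the blocks.} For $x\in I$, write $y:=x+\ell$ and $i:=w(y)-w(x)$. Always $i\le m+3$. If $x,y\notin\mathcal C$, then $i\le m+1$ by \eqref{chain} and \eqref{loc}. If in addition $i=m+1$ and $x,y$ are not both in $\mathcal O$, then $\Delta_\ell v(x)>m+\frac18$, so $G=1$. Thus
\begin{equation}\label{point}
G\ge(i-m)_++G\one_{\{i\le m\}}-\one_{\mathcal O}(x)\one_{\mathcal O}(y)-3\cdot\one_{\mathcal C}(x)-3\cdot\one_{\mathcal C}(y).
\end{equation}
Define
\[
R_1:=\int_I\Big[\int_{s<0}(i-m)_+\,d\mu+\int_{s>0}(m-i)_+\,d\mu\Big]dx,\qquad R_2:=\int_I\int G\one_{\{i\le m\}}\,d\mu\,dx .
\]
The integral of $(i-m)_+$ equals $R_1+\int_I\int_{s>0}(i-m)\,d\mu\,dx$, and the last term telescopes. Indeed, since $z_j$ is very good for $j\in\{0,J\}$, we have $\int_{z_j}^{z_j+\ell}(w(y)-y)\,dy=\ell(j-z_j)+O(\ell\delta_1+1)$. Therefore
\begin{equation}\label{tele}
\int_I\int(i-m)_+\,d\mu\,dx=\alpha_1(J-|I|)+\Lambda_1|I|+R_1+O(\delta_1/n).
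\end{equation}

We next bound $|\mathcal O\cap I|$. Let $x\in\mathcal O\cap[z_j,z_{j+1})$ with $n<j<J$, and let $\sigma\in(0.3,0.4)$.
\begin{itemize}
\item If $w(x)=j+1$, use the block $(x,x+n+\sigma)$. Except for a set of $\sigma$ of measure $C\delta_0$, the value at its right end is within $0.01$ of $t_{j+n+1}$.
\item If $w(x)=j$, use the block $(x-n-\sigma,x)$. With the same kind of exception, the value at its left end is within $0.01$ of $t_{j-n}$.
\end{itemize}
In both cases $i=n$ and the increment of $v$ exceeds $n+0.03$, so the block is counted in $R_2$. For $j\le n$, the set $\mathcal O\cap[z_j,z_{j+1})$ has measure at most $C\delta_1$, because $z_0$ is very good. Hence
\begin{equation}\label{out}
|\mathcal O\cap I|\le Cn^2R_2+Cn\delta_1 .
\end{equation}
Combining \eqref{mu}, \eqref{point}, \eqref{tele}, and \eqref{out}, we obtain
\begin{equation}\label{B}
\mathcal B(I)\ge\alpha_1(J-|I|)+\Lambda_1|I|+R_1+(1-C\delta_0)R_2-C\delta_1/n-C\nu .
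\end{equation}

\emph{Step 3: the tail of the kernel.} Let $x<y$ lie in $I\setminus(\mathcal C\cup\mathcal O)$, with $|w(y)-w(x)|=i\ge2$. Then $w(y)>w(x)$, and
\[
v(y)-v(x)\ge i-0.1-C\delta_0i,\qquad0.7<y-x\le i+1.22+C\delta_0i .
\]
Since $1+\eta(r)\le(r+1/r)/2$, the pair $(x,y)$ is visible. Apply Lemma \ref{rear} to $w|_I$, extended by $0$ and $J$. Its bounded level sets have measures $X_j-X_{j-1}=1+O(\delta_0)$. The pairs with an endpoint outside $I$ have weight at most $Ck(\frac32)$. By \eqref{tan} and \eqref{out},
\begin{equation}\label{H}
\begin{aligned}
\mathcal H(I)&\ge\alpha_2(J-|I|)+\Lambda_2|I|-Ck(\tfrac32)\big(1+|\mathcal O\cap I|+\nu\big)\\
&\ge\alpha_2(J-|I|)+\Lambda_2|I|-C\delta_0R_2-C\delta_1/n-C\nu .
\end{aligned}
\end{equation}

\emph{Step 4: the heights of the teeth.} Let $d_j:=X_{j+n}-X_j-n=O(\delta_0)$. For $m=n$ and $1\le j\le J-2$, consider the sets
\[
P:=\{x\in I:w(x)\le j\},\qquad P':=\{x\in I:w(x+\ell)\le j+n\}.
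\]
Then $|P|-|P'|=\sigma-d_j$. Summed over $j$, the indicators of $P\setminus P'$ are at most $(i-n)_+$, and those of $P'\setminus P$ are at most $(n-i)_+$. Integration in $\sigma$ gives
\[
\sum_{j=0}^{J-1}d_j^2\le Cn^2R_1+C .
\]

Apply Lemma \ref{med} with $f=v$, $x_j=X_j-\frac12$, and $\varepsilon=1/n$. We have $M_j=t_j+O(\delta_0)$, so we can take $\delta=C\delta_0$. For $0\le i<n$ we also have $M_i=t_0+i+O(\delta_1)$ and $M_{J+i}=t_J+i+O(\delta_1)$. A pair counted in $q_j$ is a block with $G=1$. If neither of its ends is in $\mathcal C$, then $w$ increases by exactly $n$ along it, by Step 1. Thus $\sum q_j\le Cn^2R_2+C\nu+C$. Multiplying the conclusion of Lemma \ref{med} by $\alpha/n\le Cn^{-2}$, we find
\begin{equation}\label{height}
\alpha(t_J-t_0-J)\le CR_1/n+C\delta_0R_2+C\delta_1/n+C\nu .
\end{equation}
At a very good point $z$ with value $t$, we have $\varphi(z)=t-z+O(\delta_1)$. Add \eqref{B} and \eqref{H}, and use \eqref{height}. For small $\delta_0$ and large $n$, the coefficients of $R_1$ and $R_2$ are nonnegative. This proves Lemma \ref{run}.
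\end{proof}

\subsection{Proof of Theorem \ref{large}}

Fix $\delta_0$ as in Lemma \ref{run}. Let $\kappa_0$ and $\kappa_1$ be the constants of Lemma \ref{stab} for $(\delta_0,3)$ and $(\delta_1,15)$, and let $I$ be a wild gap.

By maximality, every very good point of $I$ lies within $\frac12$ of an end of $I$. Applying Lemma \ref{stab} to disjoint windows of length $40n$, we obtain
\begin{equation}\label{w1}
\int_ID\,dx\ge\frac{\kappa_1}n\Big(\frac{|I|}{40n}-1\Big).
\end{equation}
Suppose that $I$ is neither the first nor the last gap. Some unit interval centered in $I$ then contains no good point. Its center is at distance at least $12n$ from both ends of $I$, because translates of a very good point by at most $12n$ integer steps are good. Therefore
\begin{equation}\label{w2}
\int_ID\,dx\ge\kappa_0/n .
\end{equation}
In particular, the sets defining $\nu$ for different runs are disjoint. By \eqref{costly}, the terms $C\nu$ add up to at most $E_0/5$ when $g$ is large.

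Now sum Lemma \ref{wild} over the wild gaps and Lemma \ref{run} over the runs. The terms containing $\varphi$ telescope, and $\varphi(-2n)$ and $\varphi(L+1)$ are $O(n)$. There are fewer runs than wild gaps. By \eqref{split},
\[
E\ge\Lambda L-C+\sum_{I\text{ wild}}\Big[c\int_ID\,dx-\frac{C|I|}{n^3}-\frac{C\delta_1}n\Big].
\]
Choose $\delta_1$ small compared with $\kappa_0$, and then $g$ large. By \eqref{w1} and \eqref{w2}, every bracket is nonnegative, except possibly the first and the last. Those two are bounded below by a constant. This proves Theorem \ref{large}.\qed

\section{The Lower Bound near $\gamma=-p$}\label{s4}

We now fix $p$ and let $a$ be small.

\begin{theorem}\label{near}
For every $p>1$ there is $a_p\in(0,1]$ such that \eqref{goal} holds whenever $a\in(0,a_p]$.
\end{theorem}

In this section $C$ and $c$ depend only on $p$. Let $\theta:=\psi(a)=a^{-a}$, which tends to $1$ as $a\to0^+$. A pair with $|x-y|\ge a$ and $|u(x)-u(y)|>\theta$ is visible. Put
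\[
\omega(m):=\min\{(m-1)^2,|m-1|\}.
\]

\subsection{Regular Values}

A number $t$ is called a \emph{$(\delta,K)$-regular value with center $z$} if, for one choice of sign, the staircase $T(x):=t\pm\langle x-z\rangle$ has the following property: the \emph{exceptional set}
\[
\big\{x:\ |u(x)-T(x)|>\delta,\ \min\{|u(x)-t|,|T(x)-t|\}\le K+\tfrac12\big\}
\]
has measure at most $\delta$. Suppose that $\delta$ is small and that two such values satisfy $|t'-t|\le K-1$. Comparing the two staircases shows that they have the same sign, and that $t'-t$ and $\pm(z'-z)$ lie within $2\delta$ of the same integer.

Write $Y(\tau):=\{\tau<u\le\tau+\theta\}$ and
\begin{align*}
d(\tau):={}&\omega(|Y(\tau)|)+\int_{Y(\tau)}\int_{\{y:\ u(y)\notin(\tau-\theta,\tau+2\theta]\}}(1-|x-y|)_+\,dy\,dx\\
&+\big|\{(x,y)\in Y(\tau)\times Y(\tau+\theta):\ |x-y|<3,\ (x,y)\text{ visible}\}\big| .
\end{align*}

\begin{lemma}\label{stab2}
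For $\delta>0$ and $K\in\mathbb N$ there is $\kappa>0$ such that the following holds for all sufficiently small $a$, uniformly in $u$. If $\int_{|\tau-\tau_0|<K+5}d(\tau)\,d\tau\le\kappa$, then $[\tau_0-\frac12,\tau_0+\frac12]$ contains a $(\delta,K)$-regular value.
\end{lemma}

\begin{proof}
Suppose not, and shift $\tau_0$ to $0$. Along a sequence of counterexamples with $a\to0$, we have $\sum_{|j|\le K+3}d(\tau+j\theta)\to0$ for almost every $\tau\in(-1,0)$. A subsequence of the images of Lebesgue measure under $u$ converges weakly on $(-K-3,K+3)$ to a measure $\pi$. The first term of $d$ shows that almost every unit interval has $\pi$-measure $1$. So $\pi$ is $1$-periodic. Fix a $\tau$ as above such that $\tau+\mathbb Z$ contains no atom of $\pi$, and let $Y_j:=Y(\tau+j\theta)$.

For $|j|\le K+2$, the set $Y_j^*:=Y_{j-1}\cup Y_j\cup Y_{j+1}$ has measure $3+o(1)$. By the second term of $d$, all $x\in Y_j$ outside a set of measure $o(1)$ satisfy $|(x-1,x+1)\setminus Y_j^*|=o(1)$. Any two such points are within $1+o(1)$ of each other. Hence, up to measure $o(1)$, $Y_j$ is a unit interval and $Y_j^*$ is the concentric interval of length $3$. So the $Y_j$ are asymptotically consecutive unit intervals, in increasing or decreasing order.

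Let $\pi_j$ be the restriction of $\pi$ to $(\tau+j,\tau+j+1)$. The third term of $d$ gives $(\pi_j\otimes\pi_{j+1})\{(t,t'):t'-t>1\}=0$. Since $\pi_{j+1}$ is the translate of $\pi_j$ by $1$, each $\pi_j$ is a Dirac mass. An atom of $\pi$ in $[-\frac12,\frac12]$ is therefore eventually a $(\delta,K)$-regular value, a contradiction.
\end{proof}

We shall fix $\delta_0$, then $\delta_1\le\delta_0$, and then take $a$ so small that $a\le\theta-1<\delta_1$. Call a value \emph{good} if it is $(\delta_0,3)$-regular, and \emph{very good} if it is $(\delta_1,15)$-regular. Decompose the range $[0,L]$ into gaps and runs exactly as in Subsection \ref{s32}, with values in place of points. Each run carries a chain of good values $t_0<\dots<t_J$, with very good ends and $|t_{j+1}-t_j-1|\le2\delta_0$. The centers are denoted by $z_j$, and the sign is constant along the run.

Let $\kappa_0$ and $\kappa_1$ be the constants of Lemma \ref{stab2} for $(\delta_0,3)$ and $(\delta_1,15)$. The arguments for \eqref{w1} and \eqref{w2} show that a wild gap $(t,t')$ satisfies
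\begin{equation}\label{w3}
\int_{t+3}^{t'-3}d(\tau)\,d\tau\ge\kappa_1\Big(\frac{t'-t}{40}-2\Big),\qquad\int_{t+3}^{t'-3}d(\tau)\,d\tau\ge\kappa_0 .
\end{equation}
The second bound is claimed only when the gap is neither the first nor the last. Empty ranges of integration contribute $0$.

\subsection{Proof of Theorem \ref{near}}

\emph{Step 1: the layers.} Let $\tau_*$ be uniformly distributed in $(0,\theta)$, and let $\mathbb E$ denote expectation. In each run, place \emph{levels} at $t_j+\frac12$, $0\le j<J$. In each wild gap $(t,t')$, place levels at the points of $\tau_*+\theta\mathbb Z$ that lie in $(t+2\delta_1,t'-2\delta_1)$. Let $w(x)$ be the number of levels below $u(x)$.

The level sets of $w$ between two consecutive levels are called \emph{layers}. Let $Q$ be their number and $m_1,\dots,m_Q$ their measures, so that $\sum m_j\le L$. Let $W$ be the number of wild gaps. There are three kinds of layers.
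\begin{itemize}
\item A \emph{standard} layer lies between two levels of one wild gap.
\item A \emph{tracking} layer is a set $Y_j:=\{t_{j-1}+\frac12<u\le t_j+\frac12\}$, $1\le j<J$, in a run. It differs from $(z_j-\frac12,z_j+\frac12)$ by measure at most $\delta_0$.
\item A \emph{junction} layer has a very good value $t$ between its two levels, and both levels are at distance at least $2\delta_1$ from $t$. There are at most $2W$ of these.
\end{itemize}
Tracking and junction layers have measure at least $\frac12$. With $\Delta w:=|w(y)-w(x)|$, define
\[
\mathcal D:=\sum_j\omega(m_j)+\iint_{\{\Delta w\ge2\}}(1-|x-y|)_+\,dx\,dy+\big|\{(x,y)\text{ visible}:\ |x-y|<3,\ \Delta w\le1\}\big| .
\]
Then
\begin{equation}\label{ED}
\mathbb E\mathcal D\ge c\sum_{(t,t')\text{ wild}}\int_{t+3}^{t'-3}d(\tau)\,d\tau .
\end{equation}

\emph{Step 2: rearrangement.} Let $\alpha:=\Lambda g$ and $\beta:=\Lambda(g-1)$, so that $\alpha-\beta m$ is the tangent to $\Psi_k$ at $1$. The difference $\Psi_k(m)-\alpha+\beta m$ is at least $c\,\omega(m)$. It is also at least $c\,\Psi_{(k-1)_+}(m)$, because the latter vanishes for $m\ge1$, is $O((1-m)^3)$ near $1$, and is at most $\Psi_k(m)$. So we can fix $\varepsilon\in(0,\frac13)$ such that $\tilde k:=k-3\varepsilon(k-1)_+$ satisfies $\Psi_{\tilde k}(m)\ge\alpha-\beta m+c\,\omega(m)$. For $\rho\le\frac18$, put $h:=\min\{\tilde k,\tilde k(\rho)\}$. Then
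\[
\Psi_h(m)\ge\alpha-\beta m+c\,\omega(m)-C_0\one_{\{m<\rho\}},
\]
with $C_0$ independent of $\rho$.

Let $Q'$ be the number of layers of measure less than $\rho$. All of them are standard. For such a layer $Y(\tau)$ and $r\in(2\rho,4\rho)$, the set of $x$ with $u(x)\le\tau$ and $u(x+r)>\tau+\theta$ has measure at least $r-\rho\ge\rho$. These pairs are visible once $a\le2\rho$, and each is counted for at most $|\Delta_ru|$ layers. Thus $\rho Q'\le S(r)$. By Lemma \ref{dyad}(ii), $Q'\le C\rho^{p-1}\int_0^{1/2}kV\,dr$. Since $p>1$, we can fix $\rho=\rho(p)$ so that $C_0Q'\le\varepsilon\int_0^{1/2}kV\,dr$.

The kernel $h^*:=h+\varepsilon(1-r)_+$ is bounded, and $k\ge h^*+\varepsilon k\one_{(0,1/2)}$. Call a pair \emph{hidden} if $\Delta w\ge2$ and it is not visible. Let $H$ be the integral of $h^*(|x-y|)$ over the hidden pairs. Lemma \ref{rear} gives
\begin{equation}\label{master}
E\ge\alpha Q-\beta\sum_jm_j+c\,\mathcal D-H .
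\end{equation}

\emph{Step 3: the positions of the tracking layers.} Let $\mathcal C$ be the set of $y$ for which $\{x:|x-y|<0.9,\ \Delta w\ge2\}$ has measure at least $\frac1{10}$. Then $|\mathcal C|\le C\mathcal D$.

Consider a run. Visibility is invariant under $x\mapsto-x$, so we may assume that its sign is positive. Normalize $w$ so that $w=j$ on $Y_j$. Let $2\le j\le J-2$ and $y\notin\mathcal C$. The sets $Y_{j-1}$, $Y_j$, $Y_{j+1}$ are consecutive unit intervals up to measure $C\delta_0$. Inspecting $(y-0.9,y+0.9)$, we find:
\begin{enumerate}
\item[(a)] if $y\in Y_j$, then $|y-z_j|<1$;
\item[(b)] if $y\in[z_{j-1},z_j]$, then $w(y)\in\{j-1,j\}$, and if $y\in[z_j,z_{j+1}]$, then $w(y)\in\{j,j+1\}$;
\item[(c)] if $|y-z_j|\le0.2$, then $y\in Y_j$.
\end{enumerate}
The centers of distinct tracking layers, in the same run or not, are at least $\frac12$ apart. Hence the local estimates below can be summed over all runs with bounded overlap.

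\emph{Step 4: the hidden pairs.} We claim that
\begin{equation}\label{hid}
H\le C\delta_0\mathcal D+C\delta_1W .
\end{equation}

First let $|x-y|<a$ and $w(y)\ge w(x)+2$. If $x,y\notin\mathcal C$, then the layer $\{w=w(x)+1\}$ meets $(x-0.85,x+0.85)$ in measure at least $1.5$. For a layer of measure $m$, this is possible only if $m\ge1.5$, and only for $x$ in a set of measure at most $2m\le12\,\omega(m)$. So these pairs contribute at most $Ca\mathcal D$.

A hidden pair with $|x-y|\ge a$ and $u(x)<u(y)$ satisfies $u(y)-u(x)\le\theta$. It therefore jumps over a layer that is not standard. If this is a junction layer around $t$, then $u(y)\in(t+\delta_1,t+1-\delta_1)$. So $y$ lies in the exceptional set of $t$, and the contribution of the layer is at most $C\delta_1$.

If it is a tracking layer $Y_j$, then $u(x)\in[t_{j-1}+0.4,t_{j-1}+0.5]$, so $x$ lies in the exceptional set of $t_j$. Also $y$ lies in $\mathcal O_j:=\{t_j+0.5<u\le t_j+0.6\}$. The contribution is thus at most $C\delta_0|\mathcal O_j|$. For $j\ge J-2$ we have $|\mathcal O_j|\le\delta_1$, because $t_J$ is very good. For $j\le J-3$, property (a) puts every $y\in\mathcal O_j\setminus\mathcal C$ within distance $1$ of $z_{j+1}$. Such a $y$ forms a visible pair, at distance less than $3$, with a subset of $Y_{j+2}$ of measure at least $\frac12$. These pairs have $\Delta w=1$ and are counted in $\mathcal D$. Hence the sum of all $|\mathcal O_j|$ is at most $C\mathcal D+C\delta_1W$, and \eqref{hid} follows.

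\emph{Step 5: the number of layers.} We claim that
\begin{equation}\label{rise}
\sum_{\rm runs}\Big[t_J-t_0+a\sum_{j=1}^{J-1}|Y_j|-(1+a)J\Big]\le C\delta_0\mathcal D+C\delta_1W .
\end{equation}
If $J\le4$, the bracket is at most $C\delta_1$, because $t_0$ and $t_J$ are both very good. Let $J\ge5$, and put
\[
X_j:=z_j+|\{x\in(z_j,z_{j+1}):w(x)\le j\}|=z_j+\tfrac12+O(\delta_0)\qquad(1\le j\le J-2).
\]
By (a) and (b), $X_j-X_{j-1}=|Y_j|+O(\nu_j)$ for $2\le j\le J-2$, where $\nu_j:=|\mathcal C\cap(Y_j\cup(z_{j-1},z_{j+1}))|$.

Apply Lemma \ref{med} to $f=v$ and the points $x_j=X_j-\frac12$, $2\le j\le J-2$, with $n=1$ and $\varepsilon=2a$. We have $(1+a)M_j=t_j+ax_j+O(\delta_0)$, so we can take $\delta=C\delta_0$. For $j=2$ and $j=J-2$, the same identity holds with $t_0+2$ and $t_J-2$ in place of $t_j$, and with error $O(\delta_1)$. By \eqref{inv} and \eqref{eta}, the pairs counted in $q_j$ are visible. By (c), they have $\Delta w=1$ unless an endpoint is in $\mathcal C$. Hence, over all runs, $\sum(d_j^2+q_j+\nu_j)\le C\mathcal D$. Finally, $\sum|Y_j|\le x_{J-2}-x_2+C+C\sum\nu_j$. Lemma \ref{med} now gives \eqref{rise}.

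A run contains $J$ levels. The expected number of levels in a wild gap $(t,t')$ is at least $(t'-t-4\delta_1)/\theta$. For the layers that are not tracking we use $m_j\le2+\omega(m_j)$. Together with \eqref{rise}, this yields
\begin{equation}\label{count}
L+a\,\mathbb E\sum_jm_j\le(1+a)\mathbb EQ+C\delta_0\mathbb E\mathcal D+C\sum_{(t,t')\text{ wild}}\big[\delta_1+(\theta-1)(t'-t)\big]+C .
\end{equation}

\emph{Step 6: conclusion.} Since $\alpha/(1+a)=\Lambda p$ and $\beta-a\Lambda p=\Lambda(p-1)$,
\[
\frac\alpha{1+a}\Big(L+a\sum_jm_j\Big)-\beta\sum_jm_j=\Lambda pL-\Lambda(p-1)\sum_jm_j\ge\Lambda L .
\]
Take expectations in \eqref{master} and insert \eqref{hid} and \eqref{count}. Fix $\delta_0$ so small that the coefficient of $\mathbb E\mathcal D$ stays positive. By \eqref{ED},
\[
E\ge\Lambda L-C+\sum_{(t,t')\text{ wild}}\Big[c\int_{t+3}^{t'-3}d(\tau)\,d\tau-C\delta_1-C(\theta-1)(t'-t)\Big].
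\]
Choose $\delta_1$ small compared with $\kappa_0$, and then $a$ small. By \eqref{w3}, every bracket is nonnegative, except possibly the first and the last, which are bounded below by a constant. This proves Theorem \ref{near}.\qed

\subsection{Proofs of Theorem \ref{main} and Corollary \ref{cor}}

Theorem \ref{main} follows from Lemma \ref{red} and Theorems \ref{large} and \ref{near}, with $p_0:=g_0$. Corollary \ref{cor}(i) follows because $K_{1,p}=2$.

For (ii), let $N\ge2$, and write $u_{z,e}(t):=u(z+te)$ on the interval $I_{z,e}:=\{t:z+te\in Q_0\}$. Polar coordinates give the slicing formula \cite[Lemma 3.6]{L}
\[
F_{\lambda,p,\gamma}(u;Q_0)=\frac12\int_{\mathbb S^{N-1}}\int_{e^\perp}F_{\lambda,p,\gamma}(u_{z,e};I_{z,e})\,dz\,de .
\]
If $u_j\to x_N$ in $L^p(Q_0)$, then along a subsequence almost every slice converges in $L^p$ to an affine function of slope $e_N$, the last coordinate of $e$. The one-dimensional $\Gamma$-liminf inequality \cite[Theorem 1.3]{L} and Fatou's lemma give $C^{\rm cell}_{N,p,\gamma}\ge\frac12K_{N,p}C^{\rm cell}_{1,p,\gamma}$. Together with \eqref{formula}, this proves (ii).\qed

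\end{document}
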